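\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A topological characterization of plane polynomial systems
having an elementary first integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The phase portraits of plane polynomial systems having finitely many
singular points and an elementary first integral are characterized up to
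topological equivalence. Apart from the usual finiteness properties, the
only requirement is the existence of a ``polar family'', a set of limit
cycles and separatrices subject to four conditions, one of which is a
parity condition. Each of these portraits is realized by a system with a
Darboux first integral.

The portraits of systems with a rational first integral are characterized
as well. We also solve the polynomial realization problem for flows with
finitely many singular points and no limit polycycles, with no restriction
on centers and period annuli, and show that some polynomial portraits have
no representative with an elementary first integral.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} 34A05, 34C05,
37C15, 37E35.

\section{Introduction and statements of the main results}

Which phase portraits can a real polynomial system
\[
\begin{cases} x'=X_1(x,y),\\ y'=X_2(x,y) \end{cases}
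\]
have? Under natural finiteness assumptions a portrait is determined by a
finite scheme \cite{ALGM,Ma}, and the number of schemes with given degree
and number of limit cycles has been estimated in \cite{Fe}. These results
do not tell which schemes occur, even if the degree is left free.

Earlier work on this inverse problem follows two lines. Schecter and Singer
\cite{SS} proved that a $C^1$ sphere vector field with finitely many
singular orbits is topologically equivalent to a polynomial one, provided
that it satisfies a technical condition and that no open set is filled with
periodic orbits. Centers and period annuli are thus left out. They impose
infinitely many conditions on the vector field and are destroyed when it is
approximated. On the other hand, Llibre and Rodr\'{\i}guez \cite{LR}
realized every finite configuration of limit cycles by a Darboux integrable
system, and Margalef-Bentabol and Peralta-Salas \cite{MP} prescribed their
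stabilities, multiplicities and periods too. In these constructions the
singular points and the separatrices cannot be prescribed. The inverse
problems of Darboux theory surveyed in \cite{CLPW} start from algebraic
data, not from a portrait.

This leaves open the topological side of the integrability problem of
Darboux and Poincar\'e: which portraits belong to systems that can be
integrated in elementary terms, and which to systems with a rational first
integral? In this paper we answer both questions for systems with finitely
many singular points.

Throughout, plane flows have finitely many singular points and are extended
to $\Sp=\R^2\cup\{\infty\}$, with $\infty$ counted as a singular point. A
\emph{node} is a singular point locally equivalent to a linear sink or
source, so foci are nodes. A \emph{separatrix} is an orbit containing a
semi-orbit that bounds a hyperbolic sector, and a \emph{limit cycle} is an
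isolated periodic orbit. An orbit \emph{spirals} if it is not periodic and
one of its two limit sets contains a regular point. If that limit set is
not a periodic orbit, it is called a \emph{limit polycycle}.

\begin{definition}
A flow is of \emph{finite type} if:
\begin{itemize}
\item[(T1)] each singular point is a center, is a node, or has a finite
sectorial decomposition;
\item[(T2)] there are finitely many limit cycles, and any other periodic
orbit has a neighbourhood filled with periodic orbits.
\end{itemize}
A possibly empty family $\K$ of limit cycles and separatrices of such a
flow is \emph{polar} if:
\begin{itemize}
\item[(K1)] it contains all limit cycles and all regular orbits lying in
limit polycycles;
\item[(K2)] whenever it contains one of the orbits bounding a hyperbolic
sector, it contains the other;
\item[(K3)] none of its orbits spirals;
\item[(K4)] at each singular point without elliptic sectors, the number of
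hyperbolic sectors bounded by orbits of $\K$ is even.
\end{itemize}
\end{definition}

Whether a polar family exists can be read from the scheme of the flow in
finitely many steps. Recall that a function is \emph{elementary} if it is
built from rational functions by means of exponentials, logarithms and
algebraic operations. Our main result is the following.

\begin{maintheorem}\label{A}
For a plane flow $\Phi$ with finitely many singular points, the following
statements are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is topologically equivalent to a polynomial flow having
an elementary first integral.
\item[(ii)] $\Phi$ is topologically equivalent to a polynomial flow having
a first integral $\arg(P+\ii Q)+R/S$, where $P,Q,R,S$ are real polynomials.
\item[(iii)] $\Phi$ is of finite type and has a polar family.
\end{itemize}
\end{maintheorem}

The exponential of the function in (ii) is the Darboux function
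$(P+\ii Q)^{-\ii/2}(P-\ii Q)^{\ii/2}e^{R/S}$. Hence elementary and Darboux
integrability produce the same portraits.

Our local construction resembles that in the classification of globally attracting singular
points by Esp\'{\i}n Buend\'{\i}a and Jim\'enez L\'opez \cite{EJ1}. They
read a finite code on a small circle around the point, glue standard blocks
as the code dictates, collapse a continuum to create the singularity, and
finally invoke \cite{SS}. We also use a code and blocks, but for the first integral instead
of the flow. Our blocks are functions of one variable, and the lines
carrying them are collapsed into the singular point by an analytic
substitution. In place of \cite{SS}, we write the flow as the pull-back of
one fixed algebraic foliation and approximate the map along which it is
pulled back. Period annuli and separatrix connections then survive
automatically. The same construction gives:

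\begin{maintheorem}\label{B}
For a plane flow $\Phi$ with finitely many singular points, the following
statements are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is topologically equivalent to a polynomial flow having a
rational first integral.
\item[(ii)] There are real polynomials $P,Q$ such that $\Phi$ is
topologically equivalent to the flow of $x'=PQ_y-QP_y$, $y'=QP_x-PQ_x$.
\item[(iii)] $\Phi$ satisfies {\rm (T1)} and none of its orbits spirals.
\end{itemize}
\end{maintheorem}

For instance, all the polynomial portraits of \cite{EJ1} have
representatives with a rational first integral. Our last theorem returns to
the problem of Schecter and Singer. It admits arbitrary centers and period
annuli, and it shows that limit polycycles are the only topological
obstacle to integrability.

\begin{maintheorem}\label{C}
A plane flow with finitely many singular points and no limit polycycles is
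topologically equivalent to a polynomial flow if and only if it is of
finite type, and in this case it satisfies Theorem~\ref{A}(ii). In
contrast, there is a polynomial flow with finitely many singular points
that is not topologically equivalent to any polynomial flow having an
elementary first integral.
\end{maintheorem}

We obtain no bounds on the degrees. Nor do we decide whether every flow of
finite type without a polar family is equivalent to some polynomial flow.

\section{Preliminary notions}

Two flows are \emph{topologically equivalent} if a homeomorphism carries
the orbits of one onto those of the other, preserving time directions.
After a change of time, a polynomial system defines a flow on $\Sp$ fixing
$\infty$, which we call \emph{polynomial}. Smooth means $C^\infty$. Every
sphere flow is equivalent to a smooth one \cite{Gu}, so the classical
qualitative theory is at our disposal.

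\subsection{On flows of finite type}\label{ft}

Sectors are closed. Up to homeomorphism, and with the singular point at the
origin, a \emph{hyperbolic} sector is $[-1,1]\times[0,1]$ foliated by
horizontal segments, a \emph{parabolic} sector is a circular sector
foliated by its radii, and an \emph{elliptic} sector is a disk with the
origin on its boundary, foliated by the circles tangent to the boundary
there. In a finite sectorial decomposition we assume that some sector is
not parabolic, for otherwise the point is a node. After shrinking the
elliptic sectors and merging parabolic ones, two consecutive non-parabolic
sectors are separated by a \emph{gate}. This is a parabolic sector or, only
if both neighbours are hyperbolic, a single semi-orbit. Gates are
alternately attracting and repelling.

Let $\Phi$ be of finite type and let $\mathcal{S}$ be a finite family of
orbits containing all singular points, limit cycles and separatrices. The
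following facts are classical, see \cite[\S\S15--17, 23--24]{ALGM} and
\cite{Ma,EJ2}.
\begin{itemize}
\item[(F1)] Limit polycycles consist of singular points and separatrices.
\item[(F2)] The union of $\mathcal{S}$ is closed and its complement has
finitely many components, the \emph{cells}. The space of orbits of a cell
is an open interval (for strips and period annuli) or a circle.
\item[(F3)] Let $J$ be a short transversal arc with an endpoint $z$ in a
regular orbit $\Gamma\in\mathcal{S}$. There are two possibilities. Either
orbits spiral towards $\Gamma$ on the side of $J$, and the return map on
$J$ has $z$ as its only fixed point; or $J\setminus\{z\}$ lies in a cell
whose space of orbits is an interval, and the orbit of $z'\in J$ tends to
an end of this interval as $z'\to z$. In the second case we say that
$\Gamma$ \emph{borders} that end. Distinct orbits bordering the same end
are linked by a finite sequence of separatrices in which consecutive ones
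bound a hyperbolic sector.
\end{itemize}

\subsection{On smooth structures}

\begin{lemma}\label{smooth}
Let $\Sigma$ be the singular set of a sphere flow. Assume that
$\Sp\setminus\Sigma$ is covered by flow boxes $B$, with coordinates
$(s_B,t_B)$ ranging over bounded open rectangles and orbits
$s_B=\mathrm{const}$, such that the functions $s_B$ are locally related by
smooth diffeomorphisms. Assume that an open set $V\supset\Sigma$ has a
smooth structure for which all $s_B$ are smooth submersions. Then this
structure extends to $\Sp$ with the same property.
\end{lemma}

\begin{proof}
Countably many boxes suffice, so it is enough to extend the structure to
$V\cup B$ for one box $B$ with coordinates $(s,t)$. Put $U=V\cap B$ and let
$\delta(z)$ be the distance, in these coordinates, from $z$ to
$\R^2\setminus U$. Take a smooth nonvanishing field $Y$ on $U$, tangent to
the orbits and pointing towards increasing $t$. Slow it down so that its
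flow $Y_\sigma$ is complete and $|t(Y_\sigma z)-t(z)|\le\delta(z)$ for
$0\le\sigma\le1$. The function $t_1(z)=\int_0^1t(Y_\sigma z)\,d\sigma$ has
the continuous positive derivative $t(Y_1z)-t(z)$ along $Y$. Mollifying it
in flow boxes of $Y$ and using a partition of unity, we get a smooth $t'$
on $U$ with $Yt'>0$ and $|t'-t|\le2\delta$. Put $t'=t$ on $B\setminus U$.
Then $t'$ is continuous, and on each line $s=\mathrm{const}$ the change
$t\mapsto t'$ maps every component of $U$ increasingly onto itself. Hence
$(s,t')$ is a chart on $B$, and it is smoothly compatible with $V$.
\end{proof}

\subsection{A lemma on polynomial approximation}

The next proof is an instance of Moser's path method \cite{Mo}.

\begin{lemma}\label{approx}
Let $\Omega$ be a polynomial $1$-form on $\R^n$ with
$\Omega\wedge d\Omega=0$, and let $\psi:\Sp\to\R^n$ be smooth. Assume that
$\psi^*\Omega$ vanishes on a nonempty finite set $\Sigma$ and that
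$|\psi^*\Omega|\ge c\,\varrho^L$, where $\varrho$ is the distance to
$\Sigma$, $c>0$ and $L\ge1$ is an integer. Then there are a polynomial map
$\psi_1:\Sp\subset\R^3\to\R^n$, with $\psi_1^*\Omega$ vanishing exactly on
$\Sigma$, and a homeomorphism of $\Sp$ that fixes $\Sigma$ and carries the
leaves of $\psi^*\Omega$ onto those of $\psi_1^*\Omega$.
\end{lemma}

\begin{proof}
Approximate $\psi$ by a polynomial map in the $C^{L+1}$ norm, and add a
small polynomial correction so that the $L$-jets agree on $\Sigma$. For any
$\delta>0$ this gives $\psi_1$ with
$|\psi_1-\psi|\le\delta\varrho^{L+1}$ and
$|D\psi_1-D\psi|\le\delta\varrho^L$. Put
$\Psi(z,t)=(1-t)\psi(z)+t\psi_1(z)$ and write
$\Psi^*\Omega=\omega_t+b_t\,dt$. If $\delta$ is small, then $\omega_t$
vanishes on $\Sigma$, $|\omega_t|\ge c\varrho^L/2$ and
$|b_t|\le C\varrho^{L+1}$ for $0\le t\le1$. Off $\Sigma$ define
$\xi_t=-b_t\omega_t^\sharp/|\omega_t|^2$, where $\omega_t^\sharp$ is the
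vector dual to $\omega_t$. Since $|\xi_t|\le C'\varrho$, the flow of
$\xi_t$ exists up to time $1$ and changes $\varrho$ by a bounded factor.
Its time-one map therefore extends to a homeomorphism fixing $\Sigma$. The
field $\partial_t+\xi_t$ lies in the kernel of the integrable form
$\Psi^*\Omega$, so its flow preserves this kernel. Hence the time-one map
carries $\ker\omega_0$ to $\ker\omega_1$.
\end{proof}

\section{General results on local models}

In this section $z=(x,y)=re^{\ii\theta}$ is close to the origin, and
circles are centered there. We consider multivalued functions
\[
u=\arg f+R/S,
\]
where $f,R,S$ are real analytic germs, $f$ with complex values. We call $u$
\emph{simple} if, on every small circle, $f$ does not vanish, the zeros of
$S$ (the \emph{poles}) are simple and are not zeros of $R$, and the
critical points of $\theta\mapsto u$ are nondegenerate.

All functions and properties below are globally subanalytic \cite{Dr}. A
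function of $r$ of this kind is, near $0$, either identically zero or
asymptotic to $cr^a$ with $c\neq0$, and so is its derivative. In
particular:
\begin{itemize}
\item[($*$)] if, for each small $r$, such a property of $(r,\epsilon)$
holds for all sufficiently small $\epsilon>0$, then for every large $N$ it
holds for $\epsilon=r^{2N}$ and all small $r$.
\end{itemize}

A \emph{word} consists of an integer $\nu$ and a nonempty finite cyclic
sequence of \emph{marks}, which we unroll into a periodic sequence. Each
mark is a \emph{pole} or a \emph{turn}. Turns are alternately
\emph{maxima} and \emph{minima}. Each turn is \emph{hyperbolic} or
\emph{elliptic}, and has a \emph{value} in $[-\infty,\infty]$ that grows by
$2\pi\nu$ after one period. A turn is \emph{finite} or \emph{infinite}
according to its value. An infinite value must be $-\infty$ for hyperbolic
maxima and elliptic minima, and $+\infty$ otherwise.

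A simple function is a \emph{model} if none of its critical values $v(r)$
on small circles is constant. Then $v'(r)\ne0$, so $du\neq0$ off the origin
and the poles. The word of a model lists counterclockwise its poles and
critical points, the latter as turns with values $\lim_{r\to0}v(r)$. Here a
branch of $\arg f$ is continued along the circle, and $\nu$ is the winding
number of $f$. A turn is hyperbolic if it is a maximum with $v'>0$ or a
minimum with $v'<0$, and elliptic otherwise.

A \emph{fan} is a string of $k\ge1$ poles with one infinite hyperbolic turn
between each two consecutive poles. It is \emph{even} or \emph{odd} as $k$
is.

\begin{definition}\label{adm}
A word is \emph{admissible} if it consists of poles alternating with
infinite hyperbolic turns, or else it satisfies the following two
conditions.
\begin{itemize}
\item[(W1)] The finite values belong to $2\pi\Z$. If two consecutive marks
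are finite turns, $e$ of them elliptic, then the value of the maximum
exceeds that of the minimum by at least $2\pi e$.
\item[(W2)] The cyclic sequence splits into consecutive blocks of three
kinds:
\begin{itemize}
\item[$t$:] a finite turn;
\item[$T$:] an infinite elliptic turn, or an even fan, or an even fan with
one extra pole on each side;
\item[$O$:] an odd fan with one extra pole on one side.
\end{itemize}
The number of $T$-blocks is even, and at most one of them is an elliptic
turn.
\end{itemize}
\end{definition}

Blocks of kinds $t$ and $T$ contain an odd number of turns, and $O$-blocks
an even number. The total number of turns is even, hence so is the number
of $t$-blocks.

\begin{proposition}\label{models}
Every admissible word is the word of a model. If it has no poles, we can
take $R=0$ and $S=1$. If it has no turns, we can take $u$ increasing in
$\theta$.
\end{proposition}

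We need two lemmas. The first pairs the $t$- and $T$-blocks along smooth
curves. It uses the two operations behind Kontsevich's description of
polynomial interchanges, see \cite{Gh}.

\begin{lemma}\label{pair}
Take a cyclic sequence of $2n\ge2$ letters $t$ and $T$, each occurring an
even number of times. There are distinct polynomials $p_1,\dots,p_n$
vanishing at $0$, each labelled with a letter, such that the $2n$
half-graphs $y=p_j(x)$, $\pm x>0$, spell the sequence counterclockwise near
the origin.
\end{lemma}

\begin{proof}
Slide a window of $n$ letters along the sequence. The number of letters $T$
in it changes by at most one at each step, and after $n$ steps the window
becomes its complement. So some window contains half of them. It is thus
enough to prove this: if $w,w'$ are strings of length $n$ with equally many
letters $T$, then some labelled polynomials spell, from bottom to top, $w$
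for small $x>0$ and $w'$ for small $x<0$.

Multiplying all polynomials by $x$ reverses $w'$, so we may reverse $w'$ at
will. We use induction, the case $n=1$ being trivial. For $n\ge2$ we can
arrange that $w$ and $w'$ have proper nonempty prefixes of the same length
with equally many letters $T$. This is clear if an end letter of $w$ equals
an end letter of $w'$. Otherwise $w$ begins and ends with one letter and
$w'$ with the other. The difference of the two counts then has opposite
signs at lengths $1$ and $n-1$, and vanishes in between. If the $p_j$ serve
for the prefixes and the $q_j$ for the remainders, then the polynomials
$x^2(p_j-1)$ and $x^2(q_j+1)$ serve for $w,w'$.
\end{proof}

The second lemma glues the blocks. A \emph{patch} is a pair $(g,\varphi)$
as follows. The real analytic germ $g$ has exactly two zeros on each small
circle, both simple. They sweep out the two \emph{halves} of the patch, and
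near them $g$ is a coordinate on the circle. The function $\varphi(z,\eta)$,
$\eta\in\R$, is either $\arg A(z,\eta)$ or $b(z)/D(z,\eta)$. Here $A$
(complex) and $D$ (real) are nonconstant monic polynomials in $\eta$, and
their coefficients and $b$ are analytic in $z$. For $z$ on the halves we
require that $A$ has no real roots, that $b\neq0$, and that the real roots
of $D$ are simple. Near $\eta=\pm\infty$ we have
\begin{equation}\label{tail}
\varphi=\mathrm{const}_\pm+\eta^{-d}c(z,1/\eta)
\end{equation}
with $d\ge1$ and $c$ analytic. The patch \emph{fits} a simple function $u$
if one of the following holds for all points $z$ of its halves.
\begin{itemize}
\item[(a)] The point $z$ is not a pole of $u$; the critical points of
$\varphi(z,\cdot)$ are nondegenerate; $c(z,0)\ne0$ in \eqref{tail}; and the
sign of $\varphi_\eta(z,\eta)$ as $\eta\to\pm\infty$ is the sign of $du/dg$
on the circle as $g\to0^\pm$.
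\item[(b)] The point $z$ is a pole of $u$, and $\varphi=\arg A$.
\end{itemize}
Given fitting patches with disjoint halves, we define the \emph{spliced
function} on a circle. At each point of kind (a), cut the graph of $u$ and
insert the whole graph of $\varphi(z,\cdot)$, with $\eta$ running in the
direction of $g$, adjusting additive constants so that the pieces join. At
each point of kind (b), keep the pole and add the total increment of
$\varphi(z,\cdot)$ upon crossing it.

\begin{lemma}\label{glue}
Let $(g_j,\varphi_j)$ be finitely many patches with disjoint halves that
fit $u$, and let $k\geq1$. For large $N$ the function
\[
u^*=u+\sum_j\varphi_j\bigl(z,g_j(z)/r^{2N}\bigr)
\]
is simple. On small circles it has the same sequence of poles, maxima and
minima as the spliced function. For suitable branches, corresponding
critical values differ by less than $r^k$.
\end{lemma}

\begin{proof}
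Clearing powers of $r^{2N}$ shows that $u^*$ has the required form. By
($*$), we may fix the circle, write $\epsilon$ for $r^{2N}$, and let
$\epsilon\to0$. By \eqref{tail}, away from the zeros of $g_j$ the $j$-th
term is locally constant up to $O(\epsilon)$ in $C^2$. So only a
neighbourhood $|s|\le s_0$ of a zero of some $g=g_j$ matters. Here $s=g$ is
the coordinate on the circle, and we write $\varphi(s,\eta)$.

In case (a), for $\eta_0\epsilon\le|s|\le s_0$ we have
\[
\frac{d}{ds}\varphi(s,s/\epsilon)
=-\frac{(\epsilon/s)^d}{s}\bigl(d\cdot c(0,0)+O(s_0)+O(1/\eta_0)\bigr).
\]
For small $s_0$ and large $\eta_0$ this has the sign of $u'(s)$. Also
$|u'(s)|\ge c_0|s|$ for some $c_0>0$, so for large $\eta_0$ it dominates
the $O(\epsilon)$ contribution of the other patches. This range therefore
contains no poles and no critical points. In the range
$|s|\le\eta_0\epsilon$ use the variable $\eta=s/\epsilon$. There $u^*$ is
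the sum of $\varphi(\epsilon\eta,\eta)$ and a function converging in $C^2$
to a constant, and the coefficients of $\varphi$ converge in $C^2$ to those
of $\varphi(0,\eta)$. The latter has only simple poles and nondegenerate
critical points. They persist, no others appear, and the critical values
converge.

In case (b), $|u'(s)|\ge c_0/s^2$. The new terms have derivative
$O(1+\epsilon/(\epsilon^2+s^2))=O(1/|s|)$, so no critical point appears if
$s_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{models}]
We first obtain the right sequence of marks, and the right differences
between those finite values that are not separated by a pole. If $2m$ poles
alternate with infinite hyperbolic turns, take $u=1/\operatorname{Re}z^m$.
Otherwise, let $2n$ be the number of blocks of kinds $t$ and $T$. We start
from a background $u_0$ having one critical point for each of them.

If $n=0$, take $u_0=\pm\theta$. If $n\ge1$, apply Lemma~\ref{pair} and put
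$F_j=y-p_j(x)$ and $F=\prod_jF_j$. Subscripts $\theta$ stand for the
operator $x\partial_y-y\partial_x$. We have
\[
F_j(F_j)_{\theta\theta}-(F_j)_\theta^2=-(1+p_j'(0)^2)r^2+O(r^3)<0.
\]
Hence $\log|F|$ is strictly concave in $\theta$ between its zeros, which
are simple, and $\Lambda=FF_{\theta\theta}-2F_\theta^2$ is negative on
small circles. Put
\[
u_0=\arg\bigl(F^2+r^{2M}\pm\ii r^{2M+4}F_\theta\bigr)=O(r^4).
\]
Its critical points on circles are the zeros of
$F\Lambda+r^{2M}F_{\theta\theta}$. By ($*$), for large $M$ there are
exactly $2n$ of them, all nondegenerate. Moreover, $\partial_y(F\Lambda)$
vanishes to some finite order $e_j$ along $y=p_j(x)$. For large $M$,
Hensel's lemma for convergent series gives an analytic curve of critical
points $y=\tilde p_j(x)=p_j(x)+O(x^{2M-e_j})$. These curves are ordered as
the $p_j$ are, and each joins two blocks of the same kind. Choose the sign
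in $u_0$ so that it increases before a block if the first turn of that
block is a maximum, and decreases if it is a minimum. The parities noted
after Definition~\ref{adm} make this consistent. If there are no turns,
take $u_0=\theta$.

We use patches on the \emph{graphs} $g=y-\tilde p_j(x)$ and on the
\emph{cusps} $g=(y-q(x))^2\mp x^{2L+1}$. For large $L$, the halves of a
cusp run closely along both sides of the half-graph $y=q(x)$, $\pm x>0$. So
we can place any number of cusps, side by side, in each arc where $u_0$ is
monotone, and we can enclose a half-graph of $\tilde p_j$ in a cusp. Unless
otherwise stated, $b\in\{\pm1,\pm x\}$ on graphs and
$b\in\{\pm1,\pm(y-q)\}$ on cusps. The signs of $b$ on the two halves can
thus be prescribed independently, and we choose them so that the sign
condition in (a) holds.

\begin{enumerate}
\item On a graph joining two $t$-blocks take
$\varphi=2\arg(\eta^2-\alpha+\ii b)$, with $b\in\{\pm x^2,\pm x^3\}$ and
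$\alpha\in\{\pm1,\pm x\}$. We choose $\alpha$ positive exactly on the
halves whose turn is elliptic. The function $\varphi$ vanishes at
$\eta=\pm\infty$ and its only critical point is $\eta=0$. There $|\varphi|$
equals $2\arctan|b/\alpha|$ if $\alpha<0$, and $2\pi-2\arctan|b/\alpha|$ if
$\alpha>0$. As $|b/\alpha|$ has order $r$, $r^2$ or $r^3$, errors $O(r^4)$
are immaterial. We get a hyperbolic turn of height $0$ in the first case
and an elliptic turn of height $2\pi$ in the second.

\item On a graph joining even fans with $2l$ poles for $x>0$ and $2l'$
poles for $x<0$, take $\varphi=b/E(\eta^2)$, where
\[
E(v)=(v-x^2)\prod_{i=1}^{l-1}(v-ix)\prod_{i=1}^{l'-1}(v+ix).
\]
The roots of $E$ are real and simple, and $l$ or $l'$ of them are positive
according to the sign of $x$. Since $E'(0)/E(0)=-x^{-2}+O(1/|x|)<0$ and
$E'/E$ decreases between roots, $E'$ has no root in $[0,x^2]$. Hence
$\varphi$ has one nondegenerate critical point between each two consecutive
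poles, and no others. These points are local minima of $|\varphi|$, with
$|\varphi|\ge c_0/r$, so they give infinite hyperbolic turns.

\item On a graph joining a fan with $2l$ poles and the infinite elliptic
turn, take $\varphi=b/\prod_{i=1}^l(\eta^2-i\tau)$, where $\tau=\pm x^3$ is
positive on the half of the fan. On that half we get the fan as before. On
the other half $|\varphi|$ has a single maximum, which tends to infinity as
$r\to0$.

\item For the two extra poles of a $T$-block, take $\varphi=b/\eta$ on a
cusp enclosing its half-graph.

\item For an $O$-block whose fan has $2l+1$ poles, take
$\varphi=b/\bigl(\eta\prod_{i=1}^l(\eta^2-i\tau)\bigr)$ on a cusp, with
$\tau=\pm(y-q)$. On the half where $\tau>0$ we get the fan, its critical
values having order $|b|\tau^{-l-1/2}\to\infty$. On the other half we get
one pole and no critical points.

\item On a cusp between consecutive blocks, $\varphi=m\arg(\eta-\ii b)$
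with $m\ge1$ creates no marks. It adds $2\pi m$ in the direction in which
$u_0$ moves. By (W1), such patches give the prescribed difference between
any two consecutive finite turns. On the two sides of an infinite elliptic
turn $u_0$ moves in opposite directions, so the difference between finite
values across that turn can be made any multiple of $2\pi$.
\end{enumerate}

Lemma~\ref{glue} with $k=4$ now gives a model with the announced
properties. After adding a constant, its finite values lie in $2\pi\Z$. If
there are no poles, only patches 1 and 6 were used, so $R=0$, $S=1$ and we
are done.

If there are poles, it remains to correct the values by a prescribed
multiple of $2\pi$ upon crossing each pole; this also corrects $\nu$. The
curves of poles come in pairs, each pair being the real zero set of an
irreducible factor $g$ of $S$. The orders of analytic germs along a
primitive parametrization of this branch have greatest common divisor $1$.
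So some germ $\tau$ has odd order, and hence opposite signs on the two
halves. The patch
\[
\varphi=k_1\arg(\eta-\ii)+k_2\arg(\eta-\ii\tau),\qquad k_1,k_2\in\Z,
\]
is of kind (b), negative coefficients being obtained by conjugation. Its
increments on the halves are $\pi(k_1+k_2)$ and $\pi(k_1-k_2)$, and these
can be any two multiples of $2\pi$. Apply Lemma~\ref{glue} again, with $k$
so large that errors $r^k$ do not affect the kind of any turn.
\end{proof}

\section{Proof of Theorem~\ref{A}}

The implication (ii)$\Rightarrow$(i) is trivial.

\begin{proof}[Proof of {\rm (i)$\Rightarrow$(iii)}]
Let $X=(X_1,X_2)$ be a polynomial field with finitely many zeros and an
elementary first integral. By the theorem of Prelle and Singer \cite{PS},
it has an integrating factor $\mu\ne0$ with $\mu^n\in\mathbb{C}(x,y)$ for
some $n\ge1$. Then $G=|\mu^n|^2$ is a real rational function and the form
$G^{1/2n}(X_1\,dy-X_2\,dx)$ is closed. Its absolute value defines a measure
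on transversals that is preserved when they slide along the orbits. (For
(K1) and (K2) below, compare the results of \cite{GLV,BG} on zeros of
inverse integrating factors.)

In an analytic flow box $(s,t)$ centered at a regular point,
$X_1\,dy-X_2\,dx=a\,ds$ with $a\neq0$, and $Ga^{2n}$ does not depend on
$t$. Hence $G$ is $s^k$ times a unit. Call the point \emph{heavy} if
$k\le-2n$. Short transversal arcs ending at the point have infinite measure
if it is heavy and finite measure otherwise, on either side. At most one
irreducible factor of $G$ vanishes at the point, and it is $s$ times a
unit. So the heavy points are the regular points of $X$ on the algebraic
curve defined by the factors of $G$ with exponent at most $-2n$. They form
finitely many orbits. None of them spirals, for the curve would then
contain every line crossing the flow at a regular limit point.

If an orbit spirals towards a regular point $z$, a transversal at $z$
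contains infinitely many disjoint arcs of the same positive measure. So $z$
is heavy. In particular there are finitely many limit cycles, and (T2)
follows because return maps are analytic. In the chart $z/|z|^2$ at
$\infty$, the field is again polynomial up to a positive factor, and the
measure has the same form. An isolated singular point of an analytic field
is a node, has a finite sectorial decomposition, or has a return map that
is analytic off the point \cite[Chapter~3]{DLA}. In the last case the
finiteness of limit cycles makes it a center or a focus. Thus (T1) holds.

Let $\K$ consist of the heavy limit cycles and separatrices. We have proved
(K1) and (K3). The passage through a hyperbolic sector preserves the
measure, whence (K2).

To prove (K4), put at the origin a singular point with hyperbolic sectors
and no elliptic ones, and let $h=xX_1+yX_2\not\equiv0$. Near the origin the
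zero set of $h$ is a finite union of analytic branches, each with two
halves. Call a half \emph{essential} if $h$ changes sign across it. The two
halves of a branch are both essential or both inessential. They are
transversal to small circles, to which $X$ is tangent along them, so they
are transversal to the flow. In the parameter $\sigma$ of the branch, the
measure has density $|\sigma|^\beta$ times a positive continuous function.
So near the origin both halves have finite measure or both have infinite
measure. Therefore \emph{the number of essential halves of infinite measure
is even}.

We count them again by sectors. Inside a sector, a transversal moves
monotonically through the orbits. It follows that each half eventually
stays in the interior of one sector, and meets any semi-orbit converging to
the origin finitely many times. Hence $h$ is eventually negative along
incoming semi-orbits and positive along outgoing ones. A hyperbolic sector
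thus contains an odd number of essential halves. The orbits they cross tend
to the sides of the sector, so they have infinite measure exactly when
these sides belong to $\K$. In a parabolic sector, the semi-orbits crossed
by a half tend monotonically to a semi-orbit $\ell$, and the half has
infinite measure exactly when $\ell$ is heavy. The halves approaching a
given $\ell$ from a given side are those that eventually lie between $\ell$
and a nearby semi-orbit $\ell'$. Since $h$ has the same sign on $\ell$ and
$\ell'$, an even number of them are essential. Comparing both counts we get
(K4).
\end{proof}

\begin{proof}[Proof of {\rm (iii)$\Rightarrow$(ii)}]
Let $\Sigma$ be the singular set of $\Phi$ and let $\K$ be a polar family.

\medskip\noindent\emph{Step 1: The polar graph.}
If a separatrix in $\K$ reaches a singular point with a hyperbolic sector
on its left, call the other orbit bounding that sector its successor. By
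(K2), this splits the separatrices of $\K$ into cycles and maximal open
chains. By (K3), an open chain starts and ends at singular points, and at
both ends it has a parabolic sector, or part of a node, on its left. Orbits
passing close to its left are therefore not separatrices, and join the same
two points. Choose one of them, very close to the chain, as its
\emph{companion}. The orbits of $\K$ and the companions will be called
\emph{polar}. The closure $K$ of their union is a finite graph.

Let $p\in\Sigma$. If all sectors at $p$ are hyperbolic and bounded by
orbits of $\K$, then $K$ has even valence at $p$. Otherwise, group the
semi-orbits of $\K$ at $p$ into maximal strings in which consecutive ones
bound a hyperbolic sector. These sectors lie alternately on the left and on
the right of the flow. A string with an odd number of semi-orbits thus
receives exactly one companion. A string with an even number receives none,
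or one on each side. Again the valence is even.

Let $K_2$ be the union of the limit cycles that are attracting, or
repelling, on both sides, and put $K_1=K\setminus K_2$. At each point where
an odd number of hyperbolic sectors are bounded by orbits of $\K$, use (K4)
to choose one elliptic sector, and call it \emph{special}.

\medskip\noindent\emph{Step 2: A continuous first integral.}
Shrink the elliptic sectors so that they contain no separatrices and no
polar orbits. Apply Subsection~\ref{ft}, adding to $\mathcal{S}$ the
companions and the loops bounding the elliptic sectors. Call an end of the
orbit interval of a cell \emph{infinite} if a polar orbit borders it, or if
it corresponds to the shrinking loops of a special sector. By (F3) and
(K2), only polar orbits border infinite ends.

Identify the space of orbits of each cell with $\R/2\pi\Z$ or with an
interval. In the latter case send infinite ends to $\pm\infty$ and the
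other ends to points of $2\pi\Z$. Orient these coordinates so that,
throughout each component of $\Sp\setminus K_2$, they increase towards the
same side of the flow, with opposite sides for adjacent components. Reduce
them modulo $2\pi$, and assign the value $0$ to the regular non-polar
orbits of $\mathcal{S}$. By (K1) and (F3) we get a continuous function
\[
u:\Sp\setminus(K\cup\Sigma)\to\R/2\pi\Z,
\]
constant on orbits and strictly monotone on transversals.

Along a transversal ending at a polar orbit, any real branch of $u$ tends
to $\pm\infty$. In the second case of (F3) this holds by construction. In
the first, the return map shifts the branch by a fixed nonzero multiple of
$2\pi$. By our choice of orientations, the limits on the two sides of the
orbit are opposite along $K_1$ and equal along $K_2$, and the shifts on the
two sides of a limit cycle have the same sign. The components of the
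complement of the limit cycles form a tree under adjacency. Multiplying $u$
by a suitable positive integer on each of them, we make the two shifts
equal at every limit cycle.

For each polar orbit, choose a transversal crossing it and a branch of $u$
on each side. This pair, its simultaneous translates by $2\pi\Z$, and the
pairs obtained by sliding along the orbit are called \emph{matched}. For
limit cycles this is consistent because the shifts are equal. We use the
following transverse coordinates $s$ in small flow boxes. Off $K$, $s$ is a
branch of $u$. Near $K_1$, $s=-1/u$. Near $K_2$, $s=\pm|u|^{-1/2}$, with
opposite signs on the two sides. In the last two cases the branches are
matched and $s=0$ on $K$. Translating $u$ by $c$ changes these coordinates
into $s/(1-cs)$ and $s(1\pm cs^2)^{-1/2}$. So all transverse coordinates
are smoothly related.

\medskip\noindent\emph{Step 3: Charts at the singular points.}
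We claim that each $p\in\Sigma$ has a topological chart in which the
branches of $u$, matched across polar semi-orbits, become the branches of a
function $u_p=\arg f_p+R_p/S_p$. For a center we can take $u_p=\pm r^2$,
and for a node outside $K$ we can take $u_p=\nu\theta$ with $\nu\ge1$. In
both cases $R_p=0$ and $S_p=1$.

In the other cases, go around $p$ continuing a branch of $u$, and cross
each polar semi-orbit by passing to the matched branch. For a node, go in
the sense in which $u$ increases. Record a pole for each polar semi-orbit
and a turn for each hyperbolic or elliptic sector. The value of the turn is
the limit of $u$ as the orbits of the sector approach its sides, if it is
hyperbolic, or shrink to $p$, if it is elliptic. It is a maximum if $u$
increases across the preceding gate, and a minimum otherwise. Maxima and
minima alternate because gates do. We obtain a word.

This word is admissible. Its finite values lie in $2\pi\Z$, and $u$ varies
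by at least $2\pi$ inside an elliptic sector, which gives (W1). The strings
of Step~1, with their companions, are blocks of kinds $T$ and $O$. The
number of even fans has the parity of the number of hyperbolic sectors
bounded by orbits of $\K$. So the choice of special sectors gives (W2).

Let $u_p$ be a model with this word (Proposition~\ref{models}). Between the
curves swept out by two consecutive marks, $u_p$ is strictly monotone in
$\theta$. Thus $(r,u_p)$ maps that region homeomorphically onto the region
between two graphs, a pole counting as the graph of $\pm\infty$, and level
curves become horizontal segments. The levels between the two limit values
converge to the origin and fill a parabolic sector. A level curve crossing
the curve of a hyperbolic turn moves away from the origin on both sides.
One crossing the curve of an elliptic turn, close to the origin, converges
to it on both sides. Hence the level curves and the curves of poles form
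the same sequence of sectors as the orbits of $\Phi$.

Cut both pictures along the sides of the hyperbolic sectors, the polar
semi-orbits, and one small loop in each elliptic sector, corresponding
loops being taken at the same level. Corresponding pieces are sectors of
the same kind. Their orbits are parametrized by $u$ and $u_p$ over the same
subinterval of $[-\infty,\infty]$, after trimming the hyperbolic ones. The
standard forms of Subsection~\ref{ft} give homeomorphisms between the
pieces that respect these parameters. Sliding along the orbits, we make
them agree on the cuts near $p$. This proves the claim.

In these charts the transverse coordinates of Step~2 are smooth
submersions. Indeed $du_p\neq0$, and near the poles
$-1/u_p=-S_p/(R_p+S_p\arg f_p)$. Apply Lemma~\ref{smooth}. Since any smooth
structure on $\Sp$ is diffeomorphic to the usual one, we may assume that it
is the usual one, with $\infty$ at the north pole. Multiplying $f_p$ by
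$r^2$, we also assume that $f_p$ vanishes at $p$.

\medskip\noindent\emph{Step 4: The polynomial flow.}
We use a partition of unity subordinate to the charts above, in which each
$p\in\Sigma$ has a neighbourhood met only by its own chart. Since $K_1$ has
even valences, the components of its complement can be given signs that
change across every edge. Glue the functions $\pm S_p$ near $p\in\Sigma$,
$\pm s$ near regular points of $K_1$, and $\pm1$ elsewhere, following these
signs. We get a smooth function $S$ that, off $\Sigma$, vanishes exactly on
$K_1$, with $dS\neq0$ there. In the same way we get a smooth $T$ vanishing
exactly on $K_2$, with $dT\neq0$ there and $T=\pm1$ near $\Sigma$.

Next glue the functions $R_p/S_p$ near $p\in\Sigma$, matched branches of
$u$ near regular points of $K$, and $0$ elsewhere. Call the result $W$. The
differences of these local functions extend smoothly across $K$. Therefore
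$R=WST^2$ is smooth on $\Sp$ and does not vanish on $K\setminus\Sigma$.
Also, $e^{\ii(u-W)}$ extends smoothly to $\Sp\setminus\Sigma$ and equals
$f_p/|f_p|$ near $p$. Multiplying it by a suitable positive function we get
a smooth function $P+\ii Q$ on $\Sp$ that vanishes only on $\Sigma$ and
equals $f_p$ near each $p$. Thus
\begin{equation}\label{u}
u=\arg(P+\ii Q)+\frac{R}{ST^2}.
\end{equation}

On $\R^5$, with coordinates denoted by the same letters, let
\[
\Omega=S^2T^3(P\,dQ-Q\,dP)+(P^2+Q^2)(ST\,dR-RT\,dS-2RS\,dT).
\]
This is $(P^2+Q^2)S^2T^3$ times the differential of the right-hand side of
\eqref{u}, so $\Omega\wedge d\Omega=0$. Let $\psi=(P,Q,R,S,T)$. The form
$\psi^*\Omega$ is a nonzero multiple of $du$ off $K\cup\Sigma$, of $dS$ on
$K_1\setminus\Sigma$, and of $dT$ on $K_2$. So its leaves are the regular
orbits of $\Phi$. At each $p\in\Sigma$ it is analytic in the chart of
Step~3 and has an isolated zero. By the {\L}ojasiewicz inequality,
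Lemma~\ref{approx} applies. Let $\psi_1$ be the resulting polynomial map.

Under stereographic projection, the components of $\psi_1$ become rational
functions whose denominators are powers of $1+x^2+y^2$. So a positive
multiple of $\psi_1^*\Omega$ is a polynomial form $X_1\,dy-X_2\,dx$. The
homeomorphism of Lemma~\ref{approx} fixes $\infty$ and carries the orbits
of $\Phi$ onto those of $X=(X_1,X_2)$. As $\Sp\setminus\Sigma$ is
connected, it preserves all time directions or reverses all of them; in the
second case replace $X$ by $-X$. Finally, \eqref{u} with the components of
$\psi_1$ is a first integral of $X$ of the form required in (ii).
\end{proof}

\begin{remark}
If no separatrix of a flow of finite type spirals, then all its limit
cycles and separatrices form a polar family, because the number of
non-parabolic sectors at a point is even. To see (K4) at work, consider a
point with two hyperbolic sectors separated by two parabolic ones. Suppose
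that one hyperbolic sector is bounded by a loop that is a limit polycycle,
and that a separatrix of the other spirals. Then (K1)--(K3) force exactly
one of the two sectors to be bounded by orbits of $\K$, so no polar family
exists.
\end{remark}

\section{Proof of Theorem~\ref{B}}

The system in (ii) has the first integral $P/Q$, which is not constant
because the singular set is finite. So (ii)$\Rightarrow$(i).

If (i) holds, then (T1) follows from Theorem~\ref{A}. Every orbit of a
system with a rational first integral lies in an algebraic curve and hence,
as we saw above, does not spiral. So (i)$\Rightarrow$(iii).

Assume (iii). The return map of each periodic orbit is the identity near
it, since otherwise some orbit would spiral towards a periodic one. Hence
$\Phi$ is of finite type and the empty family is polar. Carry out
Steps~1--4 with $\K=\emptyset$. There are no companions and no special
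sectors, so no word has poles, and Proposition~\ref{models} gives $R_p=0$
for all $p$. Thus $W=0$ and $u=\arg(P+\ii Q)$. Now apply
Lemma~\ref{approx} with $\psi=(P,Q)$ and $\Omega=P\,dQ-Q\,dP$. Clearing the
common denominator of the new $P$ and $Q$ multiplies this form by a
positive function. We obtain the system in (ii), after exchanging $P$ and
$Q$ if the time directions must be reversed. \qed

\section{Proof of Theorem~\ref{C}}

If a flow of finite type has no limit polycycles, its limit cycles form a
polar family and Theorem~\ref{A} applies. Conversely, a polynomial system
has finitely many limit cycles by the theorem of \'Ecalle and Ilyashenko
\cite{Ec,Il}, which is used nowhere else in this paper. Properties (T1) and
(T2) follow from this as in the proof of
Theorem~\ref{A}, (i)$\Rightarrow$(iii).

For the last statement, take a smooth field $X$ on a closed disk having a
hyperbolic saddle with negative divergence, such that one unstable
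separatrix forms a homoclinic loop and the other converges to a hyperbolic
attracting limit cycle. Let $Y$ be a small smooth field, supported near a
point of the loop, such that $X+Y$ and $X-Y$ break the loop in opposite
senses. Approximate $X$ and $Y$ in $C^1$ by polynomial fields $\tilde X$
and $\tilde Y$, and put
\[
X_\lambda=\tilde X+\lambda\tilde Y+\delta\,(x^m,y^m),\qquad
-1\le\lambda\le1,
\]
where $m$ exceeds both degrees and $\delta>0$ is small. The components of
$X_\lambda$ have coprime leading terms, so $X_\lambda$ has finitely many
zeros. The saddle, the sign of its divergence, the limit cycle and the
separatrix converging to it persist for all $\lambda$. By the intermediate
value theorem, some $X_\lambda$ has a homoclinic loop. Since the divergence
at the saddle is negative, this loop is a limit polycycle
\cite[\S29]{ALGM2}. By (K1) and (K2), a polar family would contain all
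separatrices of the saddle, and one of them spirals. This contradicts (K3),
and Theorem~\ref{A} completes the proof. \qed

\end{document}
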